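# Large deviations for the Allen–Cahn equation with transport noise, uniformly up to the sharp-interface limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heida and Röger proved a small-noise large deviation principle (LDP) for the Allen–Cahn equation with Stratonovich transport noise, at a fixed interface width $\varepsilon$. Under the same assumptions on the noise, we let $\varepsilon$ and the noise intensity vanish together, with no relation between them. For droplets in a convex planar domain we prove a full LDP on arbitrary time intervals. In every dimension we prove a full LDP for the family of all level sets of the initial datum, and matching bounds with an explicit action at every smooth evolution of a closed interface. We also identify the sharp-interface limit at fixed noise as stochastic mean curvature flow.

## 1. Introduction

Let $U\subset\mathbb R^n$, $n\ge2$, be a bounded smooth domain with outer normal $\nu$, and let $W(u)=\frac14(1-u^2)^2$. On $[0,T]$ consider

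$$du=\big(\Delta u-\varepsilon^{-2}W'(u)+X^0\cdot\nabla u\big)dt+\sqrt\sigma\sum_{l\ge1}X^l\cdot\nabla u\circ dB_l,\qquad \partial_\nu u=0.\tag{1}$$

Röger and Weber [RW] introduced (1) as an approximation of mean curvature flow in a random velocity field.

**Previous results.**

* Heida and Röger [HR] proved an LDP for (1) as $\sigma\to0$ with $\varepsilon$ fixed. Theewis–Veraar [TV] and Theewis [Th] obtained LDPs for much more general equations with gradient noise. These also concern a fixed equation.
* For fixed $\sigma$ and $\varepsilon\to0$, [RW] proves tightness in $C([0,T];L^1)$ and leaves the law of motion open. The recent literature review in [WZ] records only this tightness result for (1).
* Sharp-interface limits are known for deterministic transport [TT] and for additive noise mollified in time. See [LS, Fu, We] for spatially constant noise, and Xu–Zhou [XZ] for space-dependent noise and short times.
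* For the joint limit with additive noise and $n\le3$, Bertini, Buttà and Pisante [BBP] proved a large deviation upper bound, under a scaling relation between the noise and $\varepsilon$. They leave the lower bound open.

**What is new.** We extend the LDP for (1) to all joint limits $(\varepsilon,\sigma)\to(0,0)$, and we identify the law of motion left open in [RW]. To our knowledge, these are the first matching large deviation bounds for the dynamics of a stochastic Allen–Cahn equation in such a joint limit with $n\ge2$. We do not treat the additive model of [BBP].

As in [RW, HR], a stochastic flow turns (1) into a PDE whose coefficients are rough in time. The usual barriers differentiate those coefficients in time, so they cannot be used. We replace the standing wave by an exact odd solution of a non-autonomous one-dimensional equation. Oddness removes the translation mode, and the resulting estimates need no time regularity.

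## 2. Setting and results

### The noise

We adopt [HR, Assumption 2.1] with $k=4$. The fields $X^l(t,x)$ vanish for $x\notin U$. The covariance $\sum_{l\ge1}X^l(t,x)\otimes X^l(t,y)$ is continuous in $t$ and of class $C^{4,\alpha}$ in both space variables, in the sense of [Ku]. The drift $X^0$ is measurable in $t$ and bounded in $C^{4,\alpha}$. In particular $\sum_l|D^iX^l|^2$ is bounded for $i\le4$.

Let $\mathcal D$ be the set of $C^3$ diffeomorphisms of $\mathbb R^n$ that equal the identity outside $U$, with the $C^3$ distance. Put $\mathcal G=C([0,T];\mathcal D)$. Paths are extended constantly for $t>T$.

For $f\in L^2(0,T;\ell^2)$ put $b_f=X^0+\sum_l f_lX^l$. Define flows starting from the identity by

$$d\varphi^\sigma_t=-X^0(t,\varphi^\sigma_t)\,dt-\sqrt\sigma\sum_lX^l(t,\varphi^\sigma_t)\circ dB_l,\qquad \dot\varphi^f_t=-b_f(t,\varphi^f_t).$$

We use the following consequence of [HR, Theorem 2.5], which builds on [BDM].

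**(F)** *As $\sigma\to0$, $\varphi^\sigma$ satisfies the LDP in $\mathcal G$ with speed $1/\sigma$ and good rate function $J(\varphi)=\inf\{\frac12\|f\|_{L^2}^2:\varphi^f=\varphi\}$.*

### The equations

For $\varphi\in\mathcal G$ and a function $w$, write $\hat w(t)=w(t)\circ\varphi_t^{-1}$. Put

$$\mathcal A^\varphi w=(\Delta\hat w)\circ\varphi_t=A:D^2w+S\cdot\nabla w,$$

where $A=(D\varphi_t)^{-1}(D\varphi_t)^{-\top}$ and $S=(\Delta\varphi_t^{-1})\circ\varphi_t$. Thus $A\in C_tC^2_x$, $S\in C_tC^1_x$, and $A=\mathrm{Id}$ outside $U$. Consider

$$w_t=\mathcal A^\varphi w-\varepsilon^{-2}W'(w),\qquad\partial_\nu w=0.\tag{2}$$

In divergence form this is a uniformly parabolic conormal problem. For continuous data it has a unique bounded weak solution, which is continuous [LSU]. The energy estimate gives the comparison principle. It also gives continuous dependence in $C_tL^2$ on $\varepsilon>0$, on $\varphi$ and on the datum.

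For $\varphi=\varphi^\sigma$ and smooth compatible data, $\hat w$ is the strong solution of (1) [RW, Theorem 4.1]. We use $\hat w$ as the solution for all continuous data.

Let $\mathcal Mv=|\nabla v|\operatorname{div}(\nabla v/|\nabla v|)$ and fix $g\in C(\bar U)$. Let $v=v^\varphi$ be the viscosity solution (Section 3) of

$$v_t=F^\varphi(t,x,\nabla v,D^2v):=(\mathcal M\hat v)\circ\varphi_t,\qquad\partial_\nu v=0,\qquad v(0)=g.\tag{3}$$

For $\varphi=\varphi^f$, the function $\hat v$ is the level-set formulation of

$$V+H+b_f\cdot N=0.\tag{4}$$

Here $N$ is the outer normal of the moving set, $V$ its normal velocity, and $H=\operatorname{div}N$. For $\varphi=\varphi^\sigma$, it is the pathwise level-set formulation of the stochastic mean curvature flow proposed in [RW].

Fix data $u_0^\varepsilon\in C(\bar U;[-1,1])$, depending continuously on $\varepsilon\in(0,1]$, such that

$$u_0^\varepsilon\to\pm1\quad\text{locally uniformly on }\{\pm g>0\}\quad\text{as }\varepsilon\to0.$$

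An example is $q(g/\varepsilon)$, where $q(z)=\tanh(z/\sqrt2)$. Data independent of $\varepsilon$ are treated in Section 9.

For $\varepsilon>0$ let $\Phi_\varepsilon(\varphi)=\hat w$, where $w$ solves (2) with datum $u^\varepsilon_0$. Let $\Phi_0(\varphi)=\operatorname{sgn}\hat v^\varphi$. For $\varepsilon\in[0,1]$ put

$$u^{\varepsilon,\sigma}=\Phi_\varepsilon(\varphi^\sigma),\qquad I_\varepsilon(u)=\inf\{\tfrac12\|f\|^2_{L^2}:\Phi_\varepsilon(\varphi^f)=u\}.$$

We work in $\mathcal E=C([0,T];L^1(U))$. For $\varepsilon>0$, $I_\varepsilon$ is the rate function of [HR]. Their finer Hölder topology cannot persist as $\varepsilon\to0$, because the limits are discontinuous.

### Results

**Theorem 1 (full LDP in the plane).** *Let $U\subset\mathbb R^2$ be convex. Let $g$ be smooth, with $g\neq0$ on $\partial U$ and $\nabla g\ne0$ on $\{g=0\}$. Whenever $\sigma_j\to0$ and $\varepsilon_j\to\varepsilon$ in $[0,1]$, the sequence $u^{\varepsilon_j,\sigma_j}$ satisfies the LDP in $\mathcal E$ with speed $1/\sigma_j$ and good rate function $I_\varepsilon$.*

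The time $T$ is arbitrary, so droplets may vanish. The case $\varepsilon_j\equiv0$ is an LDP for stochastic curve shortening flow itself.

The remaining theorems concern any $n\ge2$ and any bounded smooth $U$. A superscript $\lambda\in\mathbb R$ means that the datum is $q((g-\lambda)/\varepsilon)$. Correspondingly, $\Phi_0^\lambda(\varphi)=\operatorname{sgn}(\hat v^\varphi-\lambda)$.

**Theorem 2 (all dimensions, through singularities).** *Let $g\in C(\bar U)$, $\sigma_j\to0$, and $\varepsilon_j\to\varepsilon$ in $[0,1]$.*

*(a) For every bounded interval $\Lambda$, the family $(u^{\varepsilon_j,\sigma_j,\lambda})_{\lambda\in\Lambda}$ satisfies the LDP in $C([0,T];L^1(U\times\Lambda))$ with speed $1/\sigma_j$ and good rate function*

$$\mathbf u\mapsto\inf\{\tfrac12\|f\|_{L^2}^2:(\Phi^\lambda_\varepsilon(\varphi^f))_{\lambda\in\Lambda}=\mathbf u\}.$$

*(b) Let $\varepsilon=0$, and let $\Theta$ be bounded, continuous and nondecreasing on $L^1((0,T)\times U)$. For all but countably many $\lambda$,*

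$$-\sigma_j\log\mathbb E\,e^{-\Theta(u^{\varepsilon_j,\sigma_j,\lambda})/\sigma_j}\longrightarrow\mathcal V(\lambda):=\inf_f\big\{\tfrac12\|f\|_{L^2}^2+\Theta(\Phi_0^\lambda(\varphi^f))\big\}.$$

Next let $\Gamma_t=\partial E_t$, with $E_t\Subset U$ and $0\le t\le T$, be a smooth family of closed hypersurfaces. Assume $E_0=\{g>0\}$ and $\Gamma_0=\{g=0\}$. Let $\chi_\Gamma(t)$ equal $1$ in $E_t$, $0$ on $\Gamma_t$, and $-1$ elsewhere. With $\inf\emptyset=\infty$, define

$$\|k\|_t=\inf\Big\{|c|_{\ell^2}:k=\sum_{l\ge1}c_lX^l(t)\cdot N\text{ on }\Gamma_t\Big\},\qquad\mathcal S(\Gamma)=\frac12\int_0^T\|V+H+X^0\cdot N\|_t^2\,dt.$$

**Theorem 3 (explicit action).** *Let $p_r^{\varepsilon,\sigma}=\mathbb P(\|u^{\varepsilon,\sigma}-\chi_\Gamma\|_{\mathcal E}<r)$. Then*

$$\lim_{r\to0}\liminf_{\varepsilon,\sigma\downarrow0}\sigma\log p_r^{\varepsilon,\sigma}=\lim_{r\to0}\limsup_{\varepsilon,\sigma\downarrow0}\sigma\log p_r^{\varepsilon,\sigma}=-\mathcal S(\Gamma).$$

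For example, if $(X^l)_{l\ge1}$ is an orthonormal basis of $H^m_0(U;\mathbb R^n)$ with $m>5+n/2$, then $\mathcal S(\Gamma)$ is finite for every such $\Gamma$.

**Theorem 4 (fixed noise).** *Fix $\sigma>0$ and let $\varepsilon\to0$.*

*(a) Almost surely, $u^{\varepsilon,\sigma}\to\pm1$ locally uniformly on $\{\pm\hat v^{\varphi^\sigma}>0\}$.*

*(b) For all but countably many $\lambda$, $u^{\varepsilon,\sigma,\lambda}\to u^{0,\sigma,\lambda}$ in $L^1((0,T)\times U)$ almost surely.*

*(c) In the setting of Theorem 1, $u^{\varepsilon,\sigma}\to u^{0,\sigma}$ in $\mathcal E$ almost surely.*

All four theorems rest on the following deterministic result. It requires no modulus of continuity in time and no rate for $\varphi_j\to\varphi$.

**Theorem 5.** *Let $\varphi_j\to\varphi$ in $\mathcal G$ and $0<\varepsilon_j\to0$. Let $w_j$ solve (2) for $(\varepsilon_j,\varphi_j)$ with continuous data. Suppose that $\limsup_j\|w_j(0)\|_\infty\le1$ and that $w_j(0)\to\pm1$ locally uniformly on $\{\pm g>0\}$. Then $w_j\to\pm1$ locally uniformly on $\{\pm v^\varphi>0\}\subset[0,T]\times\bar U$.*

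## 3. The level-set equation

This section adapts standard theory [CIL, GS, IS]. By the chain rule,

$$F^\varphi(t,x,p,M)=\operatorname{tr}(\Xi^\top M\,\Xi)+F_1(t,x,p),$$

where

$$\Xi=(D\varphi_t)^{-1}\Pi,\qquad F_1=\sum_ip_i\operatorname{tr}\big(\Pi\,D^2(\varphi_t^{-1})^i\circ\varphi_t\big),$$

and $\Pi$ is the orthogonal projection onto $((D\varphi_t)^{-\top}p)^\perp$. The functions $\Xi$ and $F_1$ are homogeneous in $p$, of degrees $0$ and $1$. On $\{|p|=1\}$ they are continuous, and Lipschitz in $(x,p)$ uniformly in $t$.

A bounded lower semicontinuous $v$ is a *supersolution* if the following holds whenever $\phi\in C^2$ and $v-\phi$ has a local minimum at $(t,x)\in(0,\infty)\times\bar U$:

$$\phi_t\ge F_*(t,x,\nabla\phi,D^2\phi),\qquad\text{or}\qquad x\in\partial U\text{ and }\partial_\nu\phi\ge0.\tag{5}$$

Here $F_*$ is the lower semicontinuous envelope of $F=F^\varphi$. We call $v$ a *subsolution* if $-v$ is a supersolution. The equation is geometric, so a continuous nondecreasing function of a solution is a solution.

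**Lemma 6.** *(a) If a subsolution $v_1$ and a supersolution $v_2$ satisfy $v_1\le v_2$ initially, then $v_1\le v_2$.*

*(b) Problem (3) has a unique continuous solution.*

*(c) Suppose $\varphi_j\to\varphi\in\mathcal G$ uniformly in time, and each $\varphi_j$ is continuous or piecewise constant. Then $v^{\varphi_j}\to v^\varphi$ uniformly on $[0,T]\times\bar U$. For piecewise constant paths, the solution is defined by concatenation.*

*Proof.* (a) Choose a smooth $\zeta$ with $\partial_\nu\zeta=1$, and put $\Psi(x,y)=|x-y|^4e^{L\zeta(x)+L\zeta(y)}$. For $x\in\partial U$ and $y\in\bar U$ we have $(x-y)\cdot\nu(x)\ge-C|x-y|^2$. Hence $\nu(x)\cdot\nabla_x\Psi\ge0$ if $L$ is large, and symmetrically in $y$.

If (a) fails, then $\sup_{t<T'}(v_1-v_2-\eta/(T'-t))>0$ for some $T',\eta>0$. Maximize

$$v_1(t,x)-v_2(s,y)-\frac\eta{T'-t}-k\Psi(x,y)-\gamma\zeta(x)-\gamma\zeta(y)-\frac{(t-s)^2}\gamma.$$

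As $\gamma\to0$, maximizers converge along a subsequence to $(t_k,t_k,x_k,y_k)$. By the usual penalization argument, $k|x_k-y_k|^4\to0$ as $k\to\infty$, and $t_k>0$ for large $k$.

The terms $\gamma\zeta$ exclude the boundary alternative in (5). For fixed $k$, the theorem on sums [CIL, Theorem 3.2] therefore gives

$$\frac\eta{T'^2}\le k\sum_iD^2\Psi\big[(\Xi_1e_i,\Xi_2e_i)\big]+F_1(t,x,p_1)-F_1(s,y,p_2)+O(\gamma).$$

Here $p_1=k\nabla_x\Psi+O(\gamma)$, $p_2=-k\nabla_y\Psi+O(\gamma)$, $\Xi_1=\Xi(t,x,p_1)$ and $\Xi_2=\Xi(s,y,p_2)$. In $\Xi_i$, a vanishing $p_i$ is replaced by a suitable unit vector. The Hessian quadratic form satisfies

$$D^2\Psi[(\xi,\xi')]\le C|x-y|^2|\xi-\xi'|^2+C|x-y|^4(|\xi|^2+|\xi'|^2).$$

Let $\gamma\to0$. If $x_k=y_k$, the right side of the inequality tends to $0$. Otherwise, in the limit, $|p_i|\asymp k|x_k-y_k|^3$ and $|p_1-p_2|\le Ck|x_k-y_k|^4$, so $|\Xi_1-\Xi_2|\le C|x_k-y_k|$. In both cases $\eta/T'^2\le Ck|x_k-y_k|^4$, a contradiction for large $k$.

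(b) Given $\eta>0$, choose a smooth $\tilde g$ with $\partial_\nu\tilde g=0$ and $|g-\tilde g|\le\eta$. For large $C$, the functions $\tilde g\pm(\eta+Ct)$ are super- and subsolutions. Perron's method and (a) now apply.

(c) The same barriers work uniformly in $j$. Viscosity inequalities persist at the final time of an interval, so they also hold at concatenation times, with the coefficients from the left. Moreover $F^{\varphi_j}\to F^\varphi$ uniformly for bounded $(p,M)$. The half-relaxed limits of $v^{\varphi_j}$ are thus a subsolution and a supersolution with datum $g$. Apply (a). ∎

## 4. A barrier that needs no time regularity

The standing wave satisfies $q''=W'(q)$ and $q'=(1-q^2)/\sqrt2$. With $c_0=3\sqrt2$, this gives

$$W''(q)+c_0q'=2.\tag{6}$$

**Lemma 7 (non-autonomous profile).** *There are $\delta_0,\kappa,C>0$ with the following property. Let $x\mapsto\alpha(\cdot,x)$ be a $C^2$ map from $\mathbb R^n$ to $C_b([0,\infty))$, with $C^2$ norm at most $\delta\le\delta_0$. Then*

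$$Q_s=(1+\alpha(s,x))Q_{zz}-W'(Q),\qquad Q(0,x,z)=q(z)$$

*has a solution for $s\ge0$, $z\in\mathbb R$, such that $Q_s$ and $D_x^i\partial_z^lQ$ $(0\le i,l\le2)$ are continuous and*

$$|D_x^i\partial_z^l(Q-q)|\le C\delta e^{-\kappa|z|}.\tag{7}$$

*At any $x$ where $\alpha(\cdot,x)$ and $\nabla_x\alpha(\cdot,x)$ vanish identically, $Q=q$ and $\nabla_xQ=0$.*

*Proof.* The Pöschl–Teller operator

$$\mathcal L=-\partial_z^2+W''(q)=-\partial_z^2+2-3\operatorname{sech}^2(z/\sqrt2)$$

has spectrum $\{0,\frac32\}\cup[2,\infty)$. Its kernel is spanned by the even function $q'$. Hence $\mathcal L\ge\frac32$ on odd functions.

Let $H^k_o$ denote the odd functions in $H^k(\mathbb R)$. Let $L^2_{ul}$ denote the space with norm $\sup_{a\ge0}\|\cdot\|_{L^2(a,a+1)}$ in the variable $s$. Put

$$\mathsf Y=L^2_{ul}(H^2_o),\qquad\mathsf X=\{r\in L^2_{ul}(H^4_o):r_s\in\mathsf Y,\ r(0)=0\}.$$

Then $\mathsf X\hookrightarrow C_b([0,\infty);H^3)\hookrightarrow C_b([0,\infty);C_b^2)$.

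For $k\in\mathsf Y$, the solution of $r_s+\mathcal Lr=k$, $r(0)=0$, satisfies

$$\frac d{ds}\|\mathcal L^{3/2}r\|_2^2+\|\mathcal L^2r\|_2^2\le\|\mathcal Lk\|_2^2,\qquad\|\mathcal L^2r\|_2^2\ge\tfrac32\|\mathcal L^{3/2}r\|_2^2.$$

Gronwall's inequality bounds $\sup_s\|\mathcal L^{3/2}r\|_2$ by $C\|k\|_{\mathsf Y}$. Integration over unit intervals then bounds $\|r\|_{\mathsf X}$. So $\partial_s+\mathcal L:\mathsf X\to\mathsf Y$ is an isomorphism.

Let $\omega=\operatorname{sech}(\kappa z)$. The operator $\mathcal L_\omega=\omega^{-1}\mathcal L\,\omega$ preserves parity and differs from $\mathcal L$ by $O(\kappa)$ as a map $\mathsf X\to\mathsf Y$. Fix $\kappa\in(0,1)$ so small that $\partial_s+\mathcal L_\omega$ is still an isomorphism.

For $Q=q+\omega r$, the equation becomes

$$r_s+\mathcal L_\omega r-\alpha\,\omega^{-1}(q+\omega r)_{zz}+3q\omega r^2+\omega^2r^3=0.$$

Since $\omega^{-1}q''\in H_o^2$ and $H^2(\mathbb R)$ is an algebra, the left side is a continuous polynomial map of $(\alpha,r)\in C_b([0,\infty))\times\mathsf X$ into $\mathsf Y$. Its $r$-derivative at $(0,0)$ is invertible.

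The implicit function theorem gives a smooth solution map $\alpha\mapsto r[\alpha]$ near $0$, with $r[0]=0$ and bounded first and second derivatives. Put $Q=q+\omega\,r[\alpha(\cdot,x)]$. The chain rule gives (7) and the last assertion. The equation shows that $Q_s$ is continuous. ∎

The next proof combines this profile with a shift in the manner of Fife–McLeod [FM].

**Proposition 8.** *Let $I=[t_1,t_2]$, and let $d\in C^\infty(I\times\mathbb R^n)$ satisfy $|d_t|,|D^id|\le K$ for $1\le i\le3$. Suppose that, for some $h,\eta>0$,*

$$|\nabla d|=1\quad\text{and}\quad d_t-\Delta d\le-\eta\qquad\text{on }\{|d|\le h\}.\tag{8}$$

*There is $\delta=\delta(n,K,\eta)>0$ with the following property.*

*Let $O$ be a bounded smooth domain with $\partial_\nu d\le0$ on $I\times\partial O$. Let $\varepsilon_j\to0$, and let $w_j$ solve the Neumann problem in $O$ for*

$$w_t=A_j:D^2w+S_j\cdot\nabla w-\varepsilon_j^{-2}W'(w).$$

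*Assume that $A_j\in C(I;C^2(\mathbb R^n))$ is symmetric and equals $\mathrm{Id}$ outside $O$, and that*

$$\sup_{t\in I}\big(\|A_j-\mathrm{Id}\|_{C^2}+\|S_j\|_\infty\big)\le\delta.\tag{9}$$

*If $\limsup_j\|w_j(t_1)\|_\infty\le1$ and $w_j(t_1)\to1$ uniformly on $\{d(t_1)\ge0\}\cap\bar O$, then $w_j\to1$ uniformly on compact subsets of $\{d>0\}\cap(I\times\bar O)$.*

*Proof.* Fix $a\in(0,h/4)$. By the hypotheses on $w_j(t_1)$, there are numbers $0<\rho_j\to0$ with

$$w_j(t_1)\ge q\big((d(t_1)-a)/\varepsilon_j\big)-\rho_j\quad\text{on }\bar O.$$

Drop the index $j$. Write $\mathcal A=A:D^2+S\cdot\nabla$ and $s=(t-t_1)/\varepsilon^2$. Constants $C$ depend only on $n,K,\eta$.

Apply Lemma 7 to

$$\alpha(s,x)=\big[\nabla d\cdot(A-\mathrm{Id})\nabla d\big](t,x),$$

extended constantly after $t_2$. Its norm is at most $C\delta$. Define

$$m=\frac{\varepsilon\eta}{c_0}+\rho e^{-s},\qquad z=\frac{d-a}\varepsilon-c_0\rho(1-e^{-s}),\qquad\underline w=Q(s,x,z)-m.$$

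Then $\underline w(t_1)\le w(t_1)$. On $\partial O$ both $\alpha$ and $\nabla_x\alpha$ vanish, so $\partial_\nu\underline w=\varepsilon^{-1}q'(z)\partial_\nu d\le0$.

Let $R=\varepsilon^2(\partial_t-\mathcal A)\underline w+W'(\underline w)$. The equation for $Q$ and the identity $\nabla d\cdot A\nabla d=|\nabla d|^2+\alpha$ give

$$\begin{aligned}R={}&(1-|\nabla d|^2)Q_{zz}+Q_z\big[\varepsilon(d_t-\mathcal Ad)-c_0\rho e^{-s}\big]+\rho e^{-s}\\&-2\varepsilon A\nabla d\cdot\nabla_xQ_z-\varepsilon^2\mathcal A_xQ+W'(Q-m)-W'(Q),\end{aligned}$$

where $\mathcal A_x$ acts on the second argument of $Q$.

We have $\varepsilon\le Cm$, and $m\to0$ uniformly. Where $|d|>h$, we have $|z|\ge h/(2\varepsilon)$ for large $j$, so $q'$ and $Q_{zz}$ are $o(\varepsilon)$ there. Using (7)–(9), we obtain the following uniform bounds.

* The first term is $o(m)$.
* The second term is at most $-c_0q'm+C\delta m+o(m)$.
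* The third term is at most $m$.
* The next two terms are at most $C\delta m$.
* The final difference is at most $-W''(q)m+C\delta m+Cm^2$.

By (6), $R\le(-1+C\delta+o(1))m$. This is negative for small $\delta$ and large $j$. Comparison gives $w_j\ge\underline w$, and $\underline w\to1$ uniformly on $\{d\ge2a\}$. Comparison with constants gives $w_j\le1+o(1)$. Since $a$ is arbitrarily small, the proposition follows. ∎

## 5. Proof of Theorem 5

We follow the geometric strategy of [BS, BDL]. Let $\Omega\subset[0,\infty)\times\bar U$ be the set of points having a relative neighbourhood on which $w_j\to1$ uniformly. Its indicator $\chi$ is lower semicontinuous. We show that $\chi$ is a supersolution. Comparison with constants gives $\limsup_j\|w_j\|_\infty\le1$.

**Freezing the flow.** Fix $t_0$. Replace $w_j$, $\varphi_j$, $\varphi$ by their compositions with $\varphi_{t_0}^{-1}$ on the right. This preserves (2) and (5), so in a local argument we may assume $\varphi_{t_0}=\mathrm{id}$. Then, for every $\delta>0$, condition (9) holds for all large $j$ on some time interval around $t_0$.

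**Step 1: balls persist.** *For each $(t_0,x_0)$ there is $c>0$ such that the following holds for all small $r$, with $t_1=(t_0-cr^2)^+$. If $w_j(t_1)\to1$ uniformly on $\bar B_r(x_0)\cap\bar U$, then $(t_0,x_0)\in\Omega$.*

Freezing is a bi-Lipschitz change of variables and affects only $c$. So assume $\varphi_{t_0}=\mathrm{id}$. Let $\varrho=r/2$. Put $x_1=x_0$ if $x_0\in U$, and $x_1=x_0-\frac\varrho4\nu(x_0)$ if $x_0\in\partial U$. For small $r$,

$$(x-x_1)\cdot\nu(x)>0\quad\text{on }\partial U\cap\bar B_r(x_0).\tag{10}$$

Indeed, the set is empty in the first case, and the left side is $\varrho/4+O(r^2)$ in the second.

Pass to $w_j(t_1+\varrho^2t,x_1+\varrho x)$. This replaces $\varepsilon_j$ by $\varepsilon_j/\varrho$ and does not increase the norms in (9). Let $\theta$ be smooth and nondecreasing, equal to the identity on $[-\frac1{16},\frac1{16}]$, and locally constant outside $[-\frac18,\frac18]$. Take

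$$d(t,x)=\theta(1-|x|-4nt),\qquad0\le t\le\tfrac1{16n}.$$

Then (8) holds with $h=\frac1{32}$ and $\eta=2n$, and (10) gives $\partial_\nu d\le0$. The resulting $\delta$ is independent of $r$, so Proposition 8 applies for small $r$. It gives uniform convergence on the part of $[0,\frac1{16n}]\times\bar B_{1/2}$ in the closed rescaled domain. The claim follows with $c=1/(128n)$.

In particular,

$$\{0\}\times\{g>0\}\subset\Omega.\tag{11}$$

Now let $\chi-\phi$ have a local minimum, equal to zero, at $(t_0,x_0)$ with $t_0>0$. If $\chi(t_0,x_0)=1$, then $\chi$ is locally constant and (5) holds. Assume that $\chi(t_0,x_0)=0$. Near this point, $\phi>0$ then implies membership in $\Omega$.

**Step 2: the case $p=\nabla\phi(t_0,x_0)\ne0$.** Freeze the flow, move $(t_0,x_0)$ to the origin, and multiply $\phi$ by a positive constant so that $|p|=1$.

Suppose (5) fails. Then $\phi_t<\operatorname{tr}((\mathrm{Id}-p\otimes p)D^2\phi)$ at the origin, and $p\cdot\nu(0)<0$ if $0\in\partial U$. For small $c>0$, put $\mu=\phi_t+2c$ and $P=D^2\phi-4c\,\mathrm{Id}$, evaluated at the origin. These still satisfy

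$$\mu<\operatorname{tr}((\mathrm{Id}-p\otimes p)P).\tag{12}$$

By Taylor's formula, near the origin and for $t\le0$,

$$\phi\ge\mu t+p\cdot x+\tfrac12Px\cdot x+c(|t|+|x|^2).$$

On $B_{2\ell}$ define

$$\psi=\mu t+p\cdot x+\tfrac12Px\cdot x-\ell^{-3}|x|^4-L|x|^2t,\qquad D_t=\{x\in B_{2\ell}:\psi(t,x)>0\}.$$

We first choose $\ell$. As $\ell\to0$, $\ell^{-1}\psi(0,\ell y)$ converges smoothly on $\bar B_2$ to $p\cdot y-|y|^4$. This limit is negative on $\partial B_2$ and has $0$ as a regular value. So for small $\ell$, the set $D_0\Subset B_{2\ell}$ is smooth and $0\in\partial D_0$.

We may also arrange that $\partial_\nu\psi(0,\cdot)<0$ on $\partial U\cap B_{2\ell}$. This set is empty if $0\in U$ and $\ell$ is small. If $0\in\partial U$, then $x\cdot\nu(x)=O(\ell^2)$ there, so $\partial_\nu\psi=p\cdot\nu(0)+O(\ell)$.

Next we choose $L$. At $t=0$,

$$\psi_t-\mathcal M\psi=\mu-L|x|^2-\mathcal M\psi(0,\cdot).$$

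By (12) and compactness, this is negative on all of $\partial D_0$ for large $L$.

The signed distance $\tilde d$ to $\partial D_t$, positive inside, is smooth near $\{0\}\times\partial D_0$. On $\partial D_t$ it satisfies $\nabla\tilde d=\nabla\psi/|\nabla\psi|$ and $\tilde d_t-\Delta\tilde d=(\psi_t-\mathcal M\psi)/|\nabla\psi|$. Truncate it smoothly and monotonically within a thin tube. On a time interval around $0$, the resulting function $d$ satisfies (8) and $\partial_\nu d\le0$.

Take $\delta$ from Proposition 8. Then choose $\tau<c/L$ so small that the preceding properties hold, and (9) holds on $[-\tau,\tau]$ for large $j$.

At time $-\tau$ we have $\phi>\psi$ on $B_{2\ell}$. Thus the compact set $\{-\tau\}\times(\bar D_{-\tau}\cap\bar U)$ lies in $\Omega$. Since $\Omega$ is relatively open, $w_j(-\tau)\to1$ uniformly on $\{d(-\tau)+\gamma\ge0\}\cap\bar U$ for some $\gamma\in(0,h/2)$.

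Apply Proposition 8 to $d+\gamma$, for which $\delta$ is unchanged. As $d(0,0)+\gamma>0$, the origin lies in $\Omega$. This is a contradiction.

**Step 3: the case $\nabla\phi(t_0,x_0)=0$.** If $x_0\in\partial U$, the boundary alternative in (5) holds. For $x_0\in U$ we use the device of [BG].

Make the minimum strict, and minimize

$$\chi(t,x)-\phi(t,y)+k|x-y|^4$$

near $(t_0,x_0,x_0)$. The minimizers $(t_k,x_k,y_k)$ converge to this point as $k\to\infty$. We claim that

$$\phi_t(t_k,y_k)\ge F_*\big(t_k,x_k,\nabla\phi(t_k,y_k),D^2\phi(t_k,y_k)\big).\tag{13}$$

If $x_k\neq y_k$, then $\nabla\phi(t_k,y_k)=4k|y_k-x_k|^2(y_k-x_k)\ne0$. The cases already treated, applied to the test function $\phi(t,x-x_k+y_k)$, give (13).

If $x_k=y_k$, then $\nabla\phi(t_k,y_k)=0$ and $D^2\phi(t_k,y_k)\le0$, so the right side of (13) is nonpositive. Moreover,

$$\chi(t,x)-\chi(t_k,x_k)\ge\phi(t,y_k)-\phi(t_k,y_k)-k|x-x_k|^4.$$

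Suppose $\phi_t(t_k,y_k)<0$. With $c$ from Step 1, the right side is positive on $\{t_k-cr^2\}\times\bar B_r(x_k)$ for small $r$. This forces $\chi=1$ on that set and $\chi(t_k,x_k)=0$, contradicting Step 1.

Thus (13) holds, and letting $k\to\infty$ gives (5).

**Conclusion.** By (11) and Lemma 6(a), $\chi\ge\min((v^\varphi)^+,1)$. Hence $\{v^\varphi>0\}\subset\Omega$. The same argument applies to $-w_j$ and $-v^\varphi$. ∎

## 6. Continuity, and proofs of Theorems 2 and 4(a,b)

Let

$$\mathcal G_0=\{\varphi\in\mathcal G:|\{v^\varphi(t)=0\}|=0\text{ for every }t\in[0,T]\}.$$

This set is Borel, because $\sup_t|\{v^\varphi(t)=0\}|$ is upper semicontinuous in $\varphi$ by Lemma 6(c). We also use that $(w,\varphi)\mapsto\hat w$ is continuous from $\mathcal E\times\mathcal G$ to $\mathcal E$. This follows by approximating $w$ by continuous functions, and it remains true with the additional variable $\lambda$.

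**Lemma 9.** *Let $\varphi\in\mathcal G_0$. Then $\Phi_0(\varphi)\in\mathcal E$. If $(\varepsilon_j,\varphi_j)\to(0,\varphi)$ in $[0,1]\times\mathcal G$, then*

$$\sup_t\|\Phi_{\varepsilon_j}(\varphi_j)(t)-\Phi_0(\varphi)(t)\|_{L^1}\to0.$$

*Proof.* Write $v=v^\varphi$. The functions $t\mapsto|\{|v(t)|\le\theta\}|$ are upper semicontinuous and decrease to zero as $\theta\downarrow0$. By Dini's theorem they do so uniformly. In particular $\operatorname{sgn}v\in\mathcal E$.

When $\varepsilon_j=0$, put $w_j=\operatorname{sgn}v^{\varphi_j}$. By Theorem 5 and Lemma 6(c), $w_j\to\operatorname{sgn}v$ uniformly on $\{|v|\ge\theta\}$ for each $\theta>0$. As $|w_j|\le1$, the claim follows. ∎

**Proof of Theorem 2.** (a) We show that $(\varepsilon,\varphi)\mapsto(\Phi_\varepsilon^\lambda(\varphi))_{\lambda\in\Lambda}$ is continuous on all of $[0,1]\times\mathcal G$. At $\varepsilon>0$ this is the energy estimate.

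Let $(\varepsilon_j,\varphi_j)\to(0,\varphi)$ and $\theta>0$. By comparison, $w_j^\lambda$ is nonincreasing in $\lambda$. Apply Theorem 5, or Lemma 6(c) when $\varepsilon_j=0$, to a finite grid of levels with mesh $\theta/2$. Monotonicity gives

$$w_j^\lambda\to\operatorname{sgn}(v-\lambda)\quad\text{uniformly on }\{(t,x,\lambda):\lambda\in\Lambda,\ |v(t,x)-\lambda|\ge\theta\}.$$

At each time, the complement of this set in $U\times\Lambda$ has measure at most $2\theta|U|$. This proves continuity.

By (F), $(\varepsilon_j,\varphi^{\sigma_j})$ satisfies the LDP in $[0,1]\times\mathcal G$. Its good rate function is $J$ on $\{\varepsilon\}\times\mathcal G$ and $\infty$ elsewhere. The contraction principle [DZ, Theorem 4.2.1] gives (a).

(b) For $h>0$, monotonicity gives

$$\frac1h\int_\lambda^{\lambda+h}u^{\varepsilon_j,\sigma_j,\mu}\,d\mu\le u^{\varepsilon_j,\sigma_j,\lambda}\le\frac1h\int_{\lambda-h}^\lambda u^{\varepsilon_j,\sigma_j,\mu}\,d\mu.$$

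Apply (a) and Varadhan's lemma to $\Theta$ evaluated at the two averages. Every limit point of the expression in (b) then lies in $[\mathcal V(\lambda+h),\mathcal V(\lambda-h)]$. The monotone function $\mathcal V$ is continuous outside a countable set. ∎

**Proof of Theorem 4(a,b).** Part (a) is Theorem 5 with $\varphi_j=\varphi^\sigma$. The space-time sets $\{v^{\varphi^\sigma}=\lambda\}$ are disjoint, so their expected measure vanishes for all but countably many $\lambda$. For such $\lambda$, part (a) and bounded convergence give (b). ∎

## 7. The plane: proofs of Theorems 1 and 4(c)

We use two classical facts.

* An embedded closed $C^3$ plane curve stays embedded under curve shortening flow, and is smooth for positive times, until it shrinks to a point [GH, Gr]. Its enclosed area decreases at rate $2\pi$.
* The level-set flow agrees with the classical flow while the latter exists [ES]. Disjoint curves remain disjoint, and points disappear instantly.

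The idea of controlling a level set by the area of a surrounding annulus appears in [La]. Alternating curvature flow with stochastic transport goes back to [Yi].

**Proposition 10.** *In the setting of Theorem 1, $\varphi^f\in\mathcal G_0$ for every $f\in L^2(0,T;\ell^2)$. For every $\sigma>0$, $\varphi^\sigma\in\mathcal G_0$ almost surely.*

*Proof.* Choose $\lambda_0>0$ so that $\{|g|\le\lambda_0\}$ is compact in $U$ and contains no critical point of $g$. Truncate $g$ at $\pm\lambda_0$. This leaves $\{v=0\}$ unchanged and makes $g$ constant near $\partial U$. For $0<\lambda<\lambda_0$, the set $\{|g|<\lambda\}$ is a finite union of disjoint smooth annuli, of total area $O(\lambda)$.

Let $\varphi$ be either of the flows in the statement, and put $Z_t=\det D\varphi_t$. Let $t_i=iT/k$. Let $v_k$ solve (3) for the path that equals $\varphi_{t_i}$ on $(t_i,t_{i+1}]$. Set

$$D_t=\{|v_k(t)|<\lambda\},\qquad m_i=\int_{D_{t_i}}Z_{t_i}\,dx.$$

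On $[t_i,t_{i+1}]$, the function $v_k\circ\varphi_{t_i}^{-1}$ solves the ordinary level-set equation. Inductively, its initial value is constant outside a compact subset of $U$. Since $U$ is convex, we may take this subset convex. By comparison with half-planes, the whole-plane solution stays constant outside it. That solution is therefore also the Neumann solution.

The curves at levels $\pm\lambda$ thus move by curve shortening flow. At $t_{i+1}$ they are mapped by a $C^3$ diffeomorphism, so they remain embedded and disjoint, and the induction continues.

Consider an annulus whose boundary curves enclose areas $a_1>a_2\ge0$ at time $t_i$. Here $a_2=0$ if the inner curve has already vanished. At time $t_i+s$ its area is

$$(a_1-2\pi s)^+-(a_2-2\pi s)^+\le a_1-a_2.$$

Summing over the annuli,

$$\int_{D_t}Z_{t_i}\,dx\le m_i\qquad(t_i\le t\le t_{i+1}).\tag{14}$$

By Lemma 6(c), $\{v(t)=0\}\subset D_t$ for all $t$ once $k$ is large. Hence

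$$Y:=(\min Z)\,\sup_t|\{v(t)=0\}|\le\liminf_{k\to\infty}\max_im_i.\tag{15}$$

For $\varphi=\varphi^f$, Liouville's formula and (14) give

$$m_{i+1}\le m_i\exp\int_{t_i}^{t_{i+1}}\|\operatorname{div}b_f\|_\infty\,dt.$$

Thus $Y\le C_f\,m_0=O(\lambda)$, and so $Y=0$.

For $\varphi=\varphi^\sigma$, Liouville's formula in Itô form reads

$$\frac{dZ}Z=-\sqrt\sigma\sum_l\operatorname{div}X^l\,dB_l+\Big[-\operatorname{div}X^0+\frac\sigma2\sum_l\big((\operatorname{div}X^l)^2+X^l\cdot\nabla\operatorname{div}X^l\big)\Big]dt,$$

with coefficients evaluated at $(t,\varphi_t(x))$. These coefficients are bounded, so

$$\mathbb E[Z_{t_{i+1}}(x)\mid\mathcal F_{t_i}]\le e^{CT/k}Z_{t_i}(x).$$

The set $D_{t_{i+1}}$ depends only on $\varphi_{t_0},\dots,\varphi_{t_i}$, and is therefore $\mathcal F_{t_i}$-measurable. By (14), $e^{-Ct_i}m_i$ is a nonnegative supermartingale. The maximal inequality, (15) and Fatou's lemma give $\mathbb P(Y>\theta)\le e^{CT}m_0/\theta$ for every $\theta>0$. Letting $\lambda\to0$ shows that $Y=0$ almost surely. ∎

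**Proof of Theorems 1 and 4(c).** By Proposition 10, the Borel set $\mathcal G_0$ has full probability and contains $\{J<\infty\}$. So (F) holds in $\mathcal G_0$ [DZ, Lemma 4.1.5].

By Lemma 9 and the energy estimate, $(\varepsilon,\varphi)\mapsto\Phi_\varepsilon(\varphi)$ is continuous from $[0,1]\times\mathcal G_0$ to $\mathcal E$. This gives Theorem 4(c). The contraction principle, applied to $(\varepsilon_j,\varphi^{\sigma_j})$, gives Theorem 1. ∎

## 8. Smooth evolutions: proof of Theorem 3

First observe that

$$\mathcal S(\Gamma)=\inf\{\tfrac12\|f\|_{L^2}^2:\text{(4) holds on }\Gamma_t\text{ for a.e. }t\}.\tag{16}$$

Indeed, we may minimize separately at each time. Let $T_tc=\sum_lc_lX^l(t)\cdot N\in L^2(\Gamma_t)$. When $T_tc=k_t$ is solvable, its least-norm solution is $\lim_{\eta\downarrow0}T_t^*(T_tT_t^*+\eta)^{-1}k_t$, which is measurable in $t$.

**Lemma 11.** *For $\varphi=\varphi^f$ and $v=v^\varphi$, the following are equivalent:*

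1. *Equation (4) holds on $\Gamma_t$ for a.e. $t$.*
2. *$\operatorname{sgn}\hat v=\chi_\Gamma$ everywhere.*
3. *For every $t$, $\chi_\Gamma(t)=\pm1$ a.e. on $\{\pm\hat v(t)>0\}$.*

*Proof.* The hypersurfaces $\varphi_t^{-1}(\Gamma_t)$ vary continuously in $C^3$. Split $[0,T]$ into finitely many closed intervals, on each of which they are graphs $\rho=h(t,y)$. Here $(y,\rho)$ are outward normal coordinates in a tube, compactly contained in $U$, around a fixed smooth closed hypersurface.

For $\psi=h-\rho$, the condition $\psi_t=F(t,x,\nabla\psi,D^2\psi)$ on $\{\psi=0\}$ is a quasilinear parabolic equation

$$h_t=a(t,y,h,\nabla h):\nabla^2h+b(t,y,h,\nabla h).\tag{17}$$

Since $\|b_f(t)\|_{C^4}\le C(1+|f(t)|)$, we have $\varphi\in C^{1/2}_tC^3_x$. So $a$ and $b$ are $\frac12$-Hölder in $t$ and locally Lipschitz in the other variables. We need three facts.

*(A) Condition 1 holds if and only if $h$ is a $C^{1,2}$ solution of (17) on each interval.*

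Let $d$ be the signed distance to $\Gamma_t$, positive inside. The defining function $\tilde\psi=d(t,\varphi_t(x))$ is absolutely continuous in time, and hence so is $h$. On its zero set, for a.e. $t$,

$$\tilde\psi_t-F(t,x,\nabla\tilde\psi,D^2\tilde\psi)=(d_t-b_f\cdot\nabla d-\Delta d)\circ\varphi_t=(V+H+b_f\cdot N)\circ\varphi_t.$$

The vanishing of the left side does not depend on the defining function. So condition 1 means that (17) holds for a.e. $t$. The right side of (17) is continuous, which proves (A).

*(B) Starting from any $h(s)$, equation (17) has a $C^{1,2}$ solution for a time $\tau>0$ independent of $s$.*

This is standard local existence. The data $h(s)$ are bounded in $C^3$ and stay away from the edge of the tube. Freeze $(h,\nabla h)$ in the coefficients, within a small ball of $C^{3/4,3/2}$ around the datum. The linear Schauder estimate [LSU] bounds the solution in $C^{5/4,5/2}$, uniformly in $s$ and $\tau\le1$. For small $\tau$ the ball is therefore mapped continuously and compactly into itself. Schauder's fixed point theorem applies.

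*(C) Let $h'$ be a $C^{1,2}$ solution of (17) on $[s,s']$. If $v(s)$ is positive inside the graph and negative outside it, the same holds throughout $[s,s']$.*

For $\psi=h'-\rho$, the residual $\psi_t-F(t,x,\nabla\psi,D^2\psi)$ is Lipschitz in $\rho$ and vanishes where $\psi=0$. It is therefore bounded by $L|\psi|$ for some $L$. So $e^{-Lt}\psi$ is a subsolution where $\psi>0$.

For small $\eta>0$, take a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,\eta]$ and $\theta=1$ on $[2\eta,\infty)$. Then $\theta(e^{-Lt}\psi)$, extended by constants off the tube, is a subsolution of (3). At time $s$ it is at most $kv^+$ for some $k$. By Lemma 6(a) this inequality persists. Letting $\eta\to0$ shows that $v>0$ inside the graph. The outside is symmetric, and $v=0$ on the graph by continuity.

Now (A) and (C) give $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. Assume 3, and suppose that 2 holds at time $s$, as it does at $s=0$. Let $h'$ be the solution from (B). By (C), $v$ is positive inside its graph and negative outside. Condition 3 then forces $h'=h$. Thus $h$ solves (17), and 2 holds, up to time $s+\tau$ or the end of the current interval. Finitely many repetitions and (A) give 1. ∎

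**Lower bound.** Let $f$ satisfy (4), and let $r>0$. By Lemma 11, $\varphi^f\in\mathcal G_0$ and $\Phi_0(\varphi^f)=\chi_\Gamma$. By Lemma 9, there is a neighbourhood $\mathcal N$ of $\varphi^f$ in $\mathcal G$ on which $\|\Phi_\varepsilon-\chi_\Gamma\|_{\mathcal E}<r$ for all small $\varepsilon$. By (F),

$$\liminf_{\varepsilon,\sigma\downarrow0}\sigma\log p_r^{\varepsilon,\sigma}\ge\liminf_{\sigma\downarrow0}\sigma\log\mathbb P(\varphi^\sigma\in\mathcal N)\ge-\tfrac12\|f\|_{L^2}^2.$$

Optimize over $f$ using (16).

**Upper bound.** There is nothing to prove if $\mathcal S(\Gamma)=0$. Otherwise let $0\le M<\mathcal S(\Gamma)$, and let $\mathcal K$ be the compact set $\{J\le M\}$. We claim that, for some $r>0$,

$$0<\varepsilon<r\ \text{ and }\ \operatorname{dist}(\varphi,\mathcal K)<r\quad\Longrightarrow\quad\|\Phi_\varepsilon(\varphi)-\chi_\Gamma\|_{\mathcal E}\ge r.$$

If not, there are $\varepsilon_j\to0$ and $\varphi_j\to\varphi\in\mathcal K$ with $\Phi_{\varepsilon_j}(\varphi_j)\to\chi_\Gamma$ in $\mathcal E$. Theorem 5 gives condition 3 of Lemma 11 for $\varphi$. So every $f$ with $\varphi^f=\varphi$ satisfies (4). By (16), $J(\varphi)\ge\mathcal S(\Gamma)>M$, a contradiction.

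Apply (F) to the closed set $\{\operatorname{dist}(\cdot,\mathcal K)\ge r\}$. This gives $\limsup\sigma\log p_r^{\varepsilon,\sigma}\le-M$. Let $M\uparrow\mathcal S(\Gamma)$. ∎

Lemma 11 also shows that $I_0(\chi_\Gamma)=\mathcal S(\Gamma)$.

## 9. Two complements

**Data independent of $\varepsilon$.** Take $u_0^\varepsilon=g$, a fixed datum as in [HR]. Then Theorems 1 and 4(c) hold in $C([t_*,T];L^1(U))$ for every $t_*\in(0,T)$.

To prove this, put $t_j=\varepsilon_j^2|\log\varepsilon_j|$. Since $\varphi_j(\cdot+t_j)\to\varphi$, it suffices to check the hypotheses of Theorem 5 for $w_j(\cdot+t_j)$. Comparison with the ODE $y'=-W'(y)$ gives $\limsup_j\|w_j(t_j)\|_\infty\le1$.

Suppose $g\ge c$ on $\bar B_r(x_0)\cap\bar U$, with $c\in(0,1)$ and $r$ small. Take $x_1$ and $\varrho$ as in (10). Let $\xi\ge0$ be smooth and radially nondecreasing about $x_1$, zero on $B_{\varrho/2}(x_1)$, and equal to $1+\|g\|_\infty$ outside $B_\varrho(x_1)$. Then $\partial_\nu\xi\ge0$.

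Let $y(0)=c$ and $C\ge\sup_j\|\mathcal A^{\varphi_j}\xi\|_\infty$. Since $W''\ge-1$, the function

$$y(t/\varepsilon_j^2)-e^{t/\varepsilon_j^2}(\xi+Ct)$$

is a subsolution of (2), initially below $g$. At time $t_j$ it tends to $1$ uniformly on $B_{\varrho/2}(x_1)$, which contains $x_0$. The negative phase is symmetric. This verifies the hypotheses.

**Theorem 1 is false for $n=3$.** Ilmanen and White [IW] constructed a smooth closed surface in $\mathbb R^3$ whose level-set flow has nonempty interior at some time $t$. Take this surface as $\{g=0\}$ in a large ball, with all $X^l=0$ and $T\ge t$.

Use the data $q((g-\lambda(\varepsilon))/\varepsilon)$, where $\lambda$ is continuous, tends to zero, and satisfies $\lambda(\varepsilon_k)=(-1)^k/k$. If $\varepsilon_k\to0$ fast enough, Theorem 5 shows that the solutions are alternately close to $1$ and $-1$ on $\{v(t)=0\}$. A deterministic sequence that does not converge satisfies no LDP with a good rate function. Some modification, such as those in Theorems 2 and 3, is therefore necessary beyond the plane.
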